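\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,bm}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Collective inversions of the circular photogalvanic effect in $n$-doped quantum wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Coulomb interaction changes the number of sign inversions of the circular photogalvanic effect at the inter-subband resonance. We use a two-subband model with a self-consistent depolarization field and treat disorder and subband-conserving interactions to all orders. The photocurrent equals the photon drag response of the same electron gas at a wavevector set by the spin splitting. At oblique incidence it carries a further factor $\re(1/\epsilon)$, where $\epsilon$ is the inter-subband dielectric function. This factor adds two inversions above a threshold, for which we obtain the sharp condition in terms of the depolarization shift and the linewidths. Comparison of the photogalvanic and drag currents gives the spin splitting without knowledge of any relaxation time.
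\end{abstract}

\maketitle

\section{Introduction}

Circularly polarized light drives a dc current in an unbiased quantum well (QW) whose subbands are spin split. This circular photogalvanic effect (CPGE) is widely used to probe spin-orbit coupling~\cite{review}. Ganichev {\it et al.}~\cite{G03} discovered that the current reverses when the photon energy $\hbar\omega$ is tuned through the resonance between the subbands $e1$ and $e2$. Their theory gives
\begin{equation}\label{old}
j\propto(\beta^{(2)}\pm\beta^{(1)})\left[\tau_2\,\eta+(\tau_1-\tau_2)\,\bar E\,\frac{d\eta}{d\hbar\omega}\right].
\end{equation}
Here $\eta$ is the absorbance, $\bar E$ is the mean kinetic energy, and $\beta^{(\nu)}$ and $\tau_\nu$ are the $\bm k$-linear splitting constant and the momentum relaxation time in the subband $e\nu$. The two signs refer to normal and oblique incidence. For $\tau_2\ll\tau_1$ there is one inversion, at the absorption peak. Broadening prevented the extraction of $\beta^{(\nu)}$ from its position.

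Equation~(\ref{old}) assumes independent electrons. To our knowledge it is still the accepted description~\cite{review,Shalygin}, and the theory of inter-subband pure spin currents has the same form~\cite{spincurrent}. Inter-subband absorption, however, is collective~\cite{Ando}. The depolarization field separates the spin-conserving and spin-flip resonances~\cite{Gauer}, and the collective modes of spin-split wells have been studied in linear response~\cite{Ullrich}. The closest work on photocurrents concerns the resonant photon drag~\cite{Luryi,Wieck}, whose screening was calculated in Refs.~\cite{Zaluzny,Chen} and observed in Ref.~\cite{Graf}. Coulomb corrections to photogalvanic currents have also been found for inter-band transitions~\cite{Avdoshkin,Budkin}.

Here we develop the many-body theory of the resonant inversion. Equation~(\ref{old}) is replaced by Eqs.~(\ref{Cs}) and (\ref{C2v}), which involve no relaxation time approximation and no expansion in the disorder or the subband-conserving interactions. We show that the known inversion survives electron-electron collisions but is not tied to the absorption peak. Two further inversions appear at oblique incidence under the condition~(\ref{thr}). Finally, Eq.~(\ref{ratio}) gives the spin splitting in absolute units.

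\section{Experimental situation}

We report no measurements, but published ones set the scales. The GaAs wells of Ref.~\cite{G03} were about 8~nm wide, with densities $n_e$ from $2\cdot10^{11}$ to $10^{12}$~cm$^{-2}$. One inversion was seen at room temperature, at the absorption peak. The same was reported for (110)-grown wells with $n_e\approx7\cdot10^{11}$~cm$^{-2}$~\cite{Shalygin}. In photon drag experiments, by contrast, the absorption peak lay up to 4~meV above the photocurrent resonance~\cite{Graf}.

The relevant Coulomb energy is the depolarization shift~\cite{Ando}
\begin{equation}\label{Delta}
\Delta=\frac{4\pi e^2n_e}{\kappa}\,S,\qquad
S=\int dz\left[\int_{-\infty}^{z}\varphi_1\varphi_2\,dz'\right]^2 ,
\end{equation}
where $\varphi_\nu$ are the envelope functions and $\kappa$ is the background permittivity. For an infinitely deep well of width $L$ one has $S=5L/9\pi^2$. The effective width $L=12$~nm reproduces the subband separation $E_{21}\approx120$~meV. With $\kappa=11$ it gives $\Delta\approx11$~meV at $n_e=10^{12}$~cm$^{-2}$. This is comparable to typical linewidths, so we keep the ratio of $\Delta$ to the linewidth arbitrary.

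\section{Microscopic model}

A $\bm k$-linear term moves the minimum of the branch with spin $s=\pm1$ in the subband $e\nu$ to a point $-s\bm a_\nu$. A vertical transition $s\to s'$ changes the wavevector, counted from the minimum, by $s'\bm a_2-s\bm a_1$. It therefore acts like a photon with this wavevector.

At oblique incidence the two spin-conserving transitions give opposite kicks. Their amplitudes are the sum and the difference of two terms, one due to the normal field of the light and one due to the in-plane field. Only the first moves charge across the well, so only the first is screened. Screening rotates its phase. If the rotation exceeds $90^\circ$, light of the same helicity favours the opposite spin, and the current reverses.

To make this quantitative we take $H=H_0+H_{so}+V(t)$, with
\begin{align}
H_0&=\sum_\nu\int\psi_\nu^\dagger\left[E_\nu(\bm k)+U_\nu(\bm r)\right]\psi_\nu\,d^2r
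+\frac12\sum_{\nu\nu'}\iint v_{\nu\nu'}(\bm r-\bm r')\,{:}\rho_\nu(\bm r)\rho_{\nu'}(\bm r'){:}\,d^2r\,d^2r'+H_{env},\nonumber\\
H_{so}&=\sum_\nu\int\psi_\nu^\dagger\,\bm h_\nu(\bm k)\cdot\bm\sigma\,\psi_\nu\,d^2r .\label{H}
\end{align}
Here $\psi_\nu$ is the spinor field of the subband $e\nu$, $\rho_\nu=\psi_\nu^\dagger\psi_\nu$, and $\bm k=-i\nabla$. The dispersions $E_\nu$, the random potentials $U_\nu$, the interactions $v_{\nu\nu'}$ and the odd functions $\bm h_\nu$ are arbitrary. We require $H_0$ to be invariant, on average, under $\bm r\to-\bm r$.

The term $H_{env}$ contains phonons coupled to $\rho_\nu$ and two spin-degenerate electron reservoirs. Each reservoir is coupled locally to one subband and has no in-plane motion. An empty reservoir drains $e2$, which represents optical phonon emission. The other keeps $e1$ in equilibrium. Thus, as in Ref.~\cite{G03}, the return of electrons to $e1$ carries no current. We assume that the equilibrium state breaks no symmetry and that the dc response is finite and differentiable in $\bm h_\nu$.

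The Coulomb matrix element that exchanges subband indices is not contained in $v_{\nu\nu'}$. We keep its macroscopic Hartree field, which is the depolarization field, and absorb its Fock shift in $E_\nu$. The rest of this element is omitted, as is usual~\cite{Ando}. Its coupling constant is $\Delta/E_F\approx0.3$ for the wells above, where $E_F$ is the Fermi energy. Coulomb terms that change the subband populations are also omitted. ``Exact'' below means exact within this model.

In the resonant approximation, light with in-plane wavevector $\bm q$ enters through
\begin{equation}
V(t)=B^\dagger e^{-i\omega t}+{\rm h.c.},\qquad
B^\dagger=\int e^{i\bm q\cdot\bm r}\,\psi_2^\dagger\hat M\psi_1\,d^2r,\qquad
\hat M=M_0+\bm M\cdot\bm\sigma .
\end{equation}
Without screening, the amplitudes are~\cite{G03,IT}
\begin{equation}\label{M}
M_0={\cal M}e_z,\qquad \bm M=i\Lambda{\cal M}\,\hat{\bm z}\times\bm e .
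\end{equation}
Here $z$ is the growth axis, $\bm e$ is the polarization vector, $|{\cal M}|^2$ is proportional to the intensity, and $\Lambda\ll1$ is a known $\bm k\cdot\bm p$ parameter. The helicity $P_{circ}$ is defined by $i\,\bm e\times\bm e^*=P_{circ}\hat{\bm e}$, with $\hat{\bm e}$ the direction of propagation. The depolarization field adds to $M_0$ the amplitude of $(\Delta/n_e)\langle\psi_1^\dagger\psi_2\rangle$.

\section{Microscopic theory}

For given $\hat M$, the dc current density of second order in the light field is
\begin{equation}\label{Kubo}
\bm j=-\frac{2}{\hbar^2{\cal A}}\re\int_0^\infty\! dt\int_0^\infty\! dt'\,e^{i\omega t'}
\left\langle\left[[\bm J(t),B(0)],B^\dagger(-t')\right]\right\rangle .
\end{equation}
Here ${\cal A}$ is the area and $\bm J=(e/\hbar)\sum_\nu\int\psi_\nu^\dagger\nabla_{\bm k}(E_\nu+\bm h_\nu\cdot\bm\sigma)\psi_\nu\,d^2r$. Operators evolve with $H_0+H_{so}$, and the brackets include the disorder average. We put $\bm q=0$ except when discussing the photon drag.

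Suppose first that both $\bm h_\nu(\bm k)$ point along one fixed axis $c$, and quantize the spin along it. The Hamiltonian $H_0+H_{so}$, the current and the equilibrium state are then invariant under four independent phase changes $\psi_{\nu s}\to e^{i\theta_{\nu s}}\psi_{\nu s}$, applied also to the reservoirs. The term of Eq.~(\ref{Kubo}) proportional to $M^*_{u'u}M_{s's}$ acquires the phase $\theta_{2u'}-\theta_{1u}-\theta_{2s'}+\theta_{1s}$. It must vanish unless $u=s$ and $u'=s'$. The same argument applies to the linear response, so
\begin{equation}\label{diag}
\bm j=\sum_{ss'}|M_{s's}|^2\,\bm{\mathcal J}_{s's},\qquad
\langle\psi_{1s}^\dagger\psi_{2s'}\rangle=-\chi_{s's}M_{s's}\,e^{-i\omega t}.
\end{equation}
The vectors $\bm{\mathcal J}_{s's}$ are real. Neither they nor $\chi_{s's}$ involve the depolarization field.

The inversion $\bm r\to-\bm r$ combined with the spin rotation $\sigma_c\to-\sigma_c$ is also a symmetry, and it reverses $\bm J$. Hence $\bm{\mathcal J}_{-s',-s}=-\bm{\mathcal J}_{s's}$ and $\chi_{-s',-s}=\chi_{s's}$. Using $|M_{++}|^2-|M_{--}|^2=4\re(M_0^*M_c)$ and $|M_{+-}|^2-|M_{-+}|^2=2i(\bm M\times\bm M^*)_c$, we obtain
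\begin{equation}\label{gen}
\bm j=4\re(M_0^*M_c)\,\bm{\mathcal J}_{++}+2i(\bm M\times\bm M^*)_c\,\bm{\mathcal J}_{+-}.
\end{equation}

We next solve for the depolarization field. By Eq.~(\ref{diag}), the induced density has the amplitude $-\chi_{++}(M_{++}+M_{--})=-2\chi_{++}M_0$, from which $\bm M$ drops out. Self-consistency therefore leaves $\bm M$ unchanged and gives
\begin{equation}\label{eps}
M_0=\frac{{\cal M}e_z}{\epsilon},\qquad
\epsilon(\omega)=1+\frac{2\Delta}{n_e}\chi_{++}=1+\Delta\int\frac{F(E)\,dE}{E-\hbar\omega-i0}.
\end{equation}
The last form is the spectral representation of $\chi_{++}$. Since $e2$ is empty, $F\ge0$ and $\int F\,dE=1$. The function $F$ is the line of the inter-subband spin-density excitation, with all exchange and scattering effects of $H_0$ included. The absorbance for light polarized along $z$ is proportional to $F/|\epsilon|^2$.

Equations~(\ref{gen}) and (\ref{eps}) hold to all orders in a spin splitting with a fixed axis. A general $H_{so}$ is a sum of three such terms, with $c=x,y,z$. To first order in $H_{so}$ their currents add, so Eq.~(\ref{gen}) holds with a sum over $c$. At this order $\epsilon$ is unchanged, because $\chi_{++}[\bm h]=\chi_{--}[\bm h]=\chi_{++}[-\bm h]$. So far nonparabolicity and cubic Dresselhaus terms are allowed.

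Now let the subbands be parabolic, with masses $m_\nu$, and let $h_{\nu c}=\sum_b\beta^{(\nu)}_{cb}k_b$. For a fixed axis $c$ we use the familiar spin-dependent gauge transformation~\cite{AF,BOZ}, but separately in each subband and its reservoir:
\begin{equation}
\psi_{\nu s}=e^{-is\bm a_\nu\cdot\bm r}\,\tilde\psi_{\nu s},\qquad a_{\nu b}=m_\nu\beta^{(\nu)}_{cb}/\hbar^2 .
\end{equation}
The densities and the local reservoir couplings are unchanged. The spin-orbit terms disappear from both the Hamiltonian and the current. They leave only level shifts $-\hbar^2a_\nu^2/2m_\nu$, which we absorb in $H_0$. The optical vertex becomes
\[
\psi_{2s'}^\dagger\psi_{1s}=e^{i(s'\bm a_2-s\bm a_1)\cdot\bm r}\,\tilde\psi_{2s'}^\dagger\tilde\psi_{1s}.
\]
Let $\bm{\mathcal J}(\bm Q)$ be the current produced in the system $H_0$ by one transition $s\to s'$ of unit amplitude and wavevector $\bm Q$. It does not depend on $s$ or $s'$, since $H_0$ is invariant under separate spin rotations of the two subbands. We arrive at the exact identities
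\begin{equation}\label{gauge}
\bm{\mathcal J}_{++}=\bm{\mathcal J}(\bm a_2-\bm a_1),\qquad
\bm{\mathcal J}_{+-}=\bm{\mathcal J}(\bm a_2+\bm a_1).
\end{equation}

For an isotropic $H_0$ and small $Q$ we write $\bm{\mathcal J}(\bm Q)=D(\omega)\bm Q$. The same function $D$ describes the ordinary photon drag. Setting $H_{so}=0$, restoring $\bm q$ and dropping terms of order $\Lambda^2$, we have
\begin{equation}\label{drag}
\bm j^{drag}=2|{\cal M}e_z|^2\,\frac{D(\omega)}{|\epsilon|^2}\,\bm q .
\end{equation}

\subsection{C$_s$ symmetry and normal incidence}

At normal incidence $M_0=0$ and $i\,\bm M\times\bm M^*=\Lambda^2|{\cal M}|^2P_{circ}\hat{\bm z}$. The term $\beta_{zx}^{(\nu)}\sigma_zk_x$, present in (113)- and (110)-grown wells, gives
\begin{equation}\label{Cs}
j_x=\frac{2\Lambda^2|{\cal M}|^2}{\hbar^2}\left(m_2\beta^{(2)}_{zx}+m_1\beta^{(1)}_{zx}\right)D(\omega)\,P_{circ}.
\end{equation}
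This current is not screened. It vanishes at the same frequency as the photon drag, for any disorder and interaction. We call the zeros of $D$ kinematic inversions.

For independent electrons with equal masses $m$, the relaxation time approximation reads
\[
\bm{\mathcal J}(\bm Q)=\frac{2\pi e}{m}\int\frac{d^2k}{(2\pi)^2}\,f_{\bm k}\,
F\!\left(\hbar\omega-\frac{\hbar^2(2\bm k\cdot\bm Q+Q^2)}{2m}\right)\left[\tau_2(\bm k+\bm Q)-\tau_1\bm k\right],
\]
where $f_{\bm k}$ is the Fermi function. Expansion in $\bm Q$ gives
\begin{equation}\label{RTA}
D=\frac{\pi en_e}{m}\left[\tau_2F(\hbar\omega)+(\tau_1-\tau_2)\bar E\,F'(\hbar\omega)\right].
\end{equation}
With this $D$, Eq.~(\ref{Cs}) reproduces the normal-incidence result of Ref.~\cite{G03}.

Electron-electron collisions transfer momentum between the subbands, and one might expect them to remove the inversion. To test this, take equal masses and arbitrary $v_{\nu\nu'}$, and let electrons leave $e2$ at the rate $2\gamma/\hbar$. Let all other scattering be weak, so that the total momentum relaxes in a time $\tau$ longer than all other times. This is the interacting counterpart of $\tau_1\gg\tau_2$. To leading order in $\tau$ we have $\bm{\mathcal J}=e\tau\dot{\bm P}/m{\cal A}$, where $\dot{\bm P}$ is the net momentum input into the clean electron gas. We denote the Hamiltonian of that gas by $H_e$.

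Let $|0\rangle$ be an eigenstate of $H_e$ with energy $E_0$ and with $e2$ empty. Put $b^\dagger=\int\psi^\dagger_{2+}\psi_{1+}d^2r$ and
\[
R=(\hbar\omega+E_0-H_e+i\gamma)^{-1}.
\]
The light admixes to $|0\rangle$ the state $|\Psi\rangle=R\,e^{iQX}b^\dagger|0\rangle$, where $X$ is the $x$ coordinate of the single electron in $e2$. In the steady state the absorption rate equals the escape rate $(2\gamma/\hbar)\langle\Psi|\Psi\rangle$. Each absorption supplies the momentum $\hbar Q$, and each escape removes the momentum $p_x$ of the $e2$ electron. Collisions conserve momentum, so
\[
\dot P_x=\frac{2\gamma}{\hbar}\,\langle\Psi|(\hbar Q-p_x)|\Psi\rangle .
\]
Conjugation with $e^{iQX}$ replaces $p_x$ by $p_x+\hbar Q$, and $R$ by $R+(\hbar Q/m)Rp_xR+O(Q^2)$. The term of zeroth order in $Q$ vanishes by inversion symmetry after thermal averaging over $|0\rangle$. The first-order term gives
\begin{equation}\label{Dint}
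D=-\frac{4e\tau\gamma}{m^2{\cal A}}\,\re\left\langle b\,R^\dagger p_xR\,p_xR\,b^\dagger\right\rangle .
\end{equation}

If the interaction is smooth at short distances, $R$ can be expanded in $1/\delta$ at large detuning $\delta=\hbar\omega-E_{21}$. Since $\langle b\,p_x^2b^\dagger\rangle={\cal A}\,n_em\bar E/2$, we find
\begin{equation}
D\simeq-\frac{2e\tau\gamma n_e\bar E}{m\,\delta^3},\qquad \delta\to\pm\infty .
\end{equation}
The two wings have opposite signs. In this regime a kinematic inversion therefore exists at every interaction strength.

When all $v_{\nu\nu'}$ are equal, $[H_e,b^\dagger]=E_{21}b^\dagger$. Then $F$ is exactly a Lorentzian of half-width $\gamma$, and Eq.~(\ref{Dint}) becomes
\begin{equation}\label{DC}
D=-\frac{2e\tau\gamma n_e\bar E}{m(\delta^2+\gamma^2)}\int\frac{(\delta-x)\,C(x)\,dx}{(\delta-x)^2+\gamma^2}.
\end{equation}
Here $C\ge0$ is the normalized spectral density of the state $p_xb^\dagger|0\rangle$, with energy counted from $E_0+E_{21}$. For free electrons $C$ is concentrated at $x=0$, and we recover Eq.~(\ref{RTA}) with $\tau_1=\tau$ and $\tau_2=0$. Interactions shift and broaden $C$, and so move the inversion.

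\subsection{C$_{2v}$ symmetry and oblique incidence}

Consider a (001)-grown well with $x\parallel[1\bar10]$ and light incident in the $(yz)$ plane. The current along $x$ is due to the term $\beta^{(\nu)}_{yx}\sigma_yk_x$. We have $M_y=i\Lambda{\cal M}e_x$ and $2e_xe_z^*=P_L+iP_{circ}\hat e_y$, where $P_L=2\re(e_xe_z^*)$ describes linear polarization. Equations~(\ref{gen})--(\ref{gauge}) yield our central result,
\begin{equation}\label{C2v}
j_x=-\frac{2\Lambda|{\cal M}|^2}{\hbar^2}\left(m_2\beta^{(2)}_{yx}-m_1\beta^{(1)}_{yx}\right)D(\omega)
\left[P_{circ}\,\hat e_y\,\re\frac1\epsilon-P_L\,\im\frac1\epsilon\right].
\end{equation}
For general dispersions and spin splittings only the prefactor changes, and the square bracket stays the same. For $\epsilon=1$ and $D$ from Eq.~(\ref{RTA}) we recover the oblique-incidence result of Ref.~\cite{G03}.

The circular current thus vanishes at the zeros of $\re\epsilon$ as well as at those of $D$. We call the former collective inversions. They need no difference between $\tau_1$ and $\tau_2$. The same interference also produces a linear photogalvanic current, which is absent for $\Delta=0$.

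The rate of optical spin orientation along $y$ is proportional to $(|M_{++}|^2-|M_{--}|^2)F$ at zeroth order in $H_{so}$. It contains the same square bracket. A spin-galvanic current driven by this spin~\cite{SGE} therefore vanishes at the collective inversions too.

For a Lorentzian $F$ of half-width $\gamma$, centred at $\delta=0$,
\begin{equation}\label{Lor}
\frac1\epsilon=1+\frac{\Delta}{\delta-\Delta+i\gamma},\qquad
\re\frac1\epsilon=\frac{\delta^2-\Delta\,\delta+\gamma^2}{(\delta-\Delta)^2+\gamma^2}.
\end{equation}
The absorption peak is at $\delta=\Delta$. For $\Delta>2\gamma$ the collective inversions occur at
\begin{equation}\label{roots}
\delta_\pm=\frac{\Delta\pm\sqrt{\Delta^2-4\gamma^2}}{2}.
\end{equation}
These positions are exact for the interacting gas of Eq.~(\ref{DC}). With Eq.~(\ref{RTA}) and $\tau_2\to0$, the whole circular spectrum is
\begin{equation}\label{shape}
j_x\propto\frac{\delta\,(\delta^2-\Delta\,\delta+\gamma^2)}{(\delta^2+\gamma^2)^2\left[(\delta-\Delta)^2+\gamma^2\right]}.
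\end{equation}
It has exactly one inversion for $\Delta<2\gamma$ and exactly three for $\Delta>2\gamma$. None of them is at the absorption peak. For $\Delta\gg\gamma$ the current near $\delta=0$ exceeds that near $\delta=\Delta$ by a factor of order $\Delta/\gamma$. The CPGE is then strongest at the spin-density mode, where the absorption is weak.

\subsection{Threshold for an arbitrary line shape}

Write $\epsilon=1-\Delta\,G(\zeta)$, where $G(\zeta)=\int F(E)\,dE/(\zeta-E)$ and $\zeta$ is the complex photon energy. Energies are now counted from the line centre. We consider all smooth lines of the form
\begin{equation}\label{class}
G(\zeta)=\frac1{w(\zeta)+i\gamma},\qquad
w(\zeta)=\zeta-\Gamma^2\int\frac{d\mu(x)}{\zeta-x},
\end{equation}
where $\gamma\ge0$ and $\mu$ is any probability measure. Since $1/\epsilon=1+\Delta/(w-\Delta+i\gamma)$, the absorption line has the same parameters $\gamma$ and $\Gamma$.

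We use two consequences of the Nevanlinna representation~\cite{Akhiezer}. Let $f$ map the upper half-plane analytically into itself, with $f(iy)/iy\to1$ as $y\to\infty$. Then:
\begin{enumerate}
\item[(i)] $\im f(\zeta)\ge\im\zeta$.
\item[(ii)] $f$ has the form of $w$ in Eq.~(\ref{class}) if and only if $f(iy)=iy-\Gamma^2/iy+o(1/y)$.
\end{enumerate}
Applying (ii) to $1/G$ shows that every distribution with variance $\Gamma^2$ has the form~(\ref{class}) with $\gamma=0$. Convolution with a Lorentzian replaces $\zeta$ by $\zeta+i\gamma$ in $G$ and again gives this form. The class therefore includes Lorentzian, Gaussian, Voigt and asymmetric lines.

If $\Delta\le2\gamma$, then $\re G\le1/2\gamma$ and $\re\epsilon$ is never negative. For $\Delta>2\gamma$ the result is as follows. {\it Every line of the form~(\ref{class}) has at least two collective inversions if}
\begin{equation}\label{thr}
\Gamma^2<\Gamma_c^2=\frac{\Delta^2-4\gamma^2}{12}\left[\frac{\pi^2}{(\pi-\theta)^2}-1\right],\qquad
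\theta=\arccos\frac{2\gamma}{\Delta}.
\end{equation}
{\it For every $\Gamma>\Gamma_c$ there is a line of this form with none.}

The proof composes $w$ with a conformal map, a method known from bounds on passive systems~\cite{Bernland}. Suppose that $\re\epsilon\ge0$ on the real axis. Being a bounded harmonic function that tends to 1, it is then positive in the upper half-plane. This is equivalent to $|w+i\gamma-\Delta/2|>\Delta/2$. So $w$ avoids the circular segment
\[
K=\{\,w:\ \im w>0,\ |w+i\gamma-\Delta/2|\le\Delta/2\,\}.
\]
The segment stands on a chord of half-length $d=(\Delta^2/4-\gamma^2)^{1/2}$, and its arc meets the chord at the angle $\theta$. With $\alpha=\pi/(\pi-\theta)$, define $T(w)$ by
\[
\frac{T-\Delta/2-\alpha d}{T-\Delta/2+\alpha d}=\left(\frac{w-\Delta/2-d}{w-\Delta/2+d}\right)^{\alpha}.
\]
The fraction on the right maps the upper half-plane without $K$ onto a sector of angle $\pi-\theta$. Hence $T$ maps this domain conformally onto the upper half-plane. Expanding the logarithms of both sides gives
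\[
T(w)=w+\frac{(\alpha^2-1)d^2}{3w}+O(w^{-2})=w+\frac{\Gamma_c^2}{w}+O(w^{-2}).
\]
Thus $\Gamma_c^2$ is the half-plane capacity of $K$~\cite{Lawler}. The function $f(\zeta)=T(w(\zeta))$ maps the upper half-plane into itself, and
\[
\im f(iy)-y=\frac{\Gamma^2-\Gamma_c^2}{y}+o(1/y).
\]
By (i), $\Gamma\ge\Gamma_c$. Under the condition~(\ref{thr}), therefore, $\re\epsilon$ is negative somewhere. It tends to 1 in both wings, so it changes sign at least twice.

Conversely, for $\Gamma>\Gamma_c$ take
\[
w(\zeta)=T^{-1}\!\left(\zeta-\frac{\Gamma^2-\Gamma_c^2}{\zeta+i\Gamma}\right).
\]
This function maps the upper half-plane into itself and equals $\zeta-\Gamma^2/\zeta+O(\zeta^{-2})$. By (ii) it defines a line of the form~(\ref{class}). It avoids $K$ also for real $\zeta$, so $\re\epsilon>0$ at all frequencies. This completes the proof.

The condition~(\ref{thr}) reduces to $\Delta>2\gamma$ for $\Gamma=0$ and to $\Delta>2\Gamma$ for $\gamma=0$. The segment $K$ contains a half-disc of radius $\Delta/2-\gamma$. Repeating the argument with this half-disc shows that
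\[
\Delta>2(\gamma+\Gamma)
\]
is always sufficient. Together with the kinematic inversion, the current then changes sign at least three times, unless zeros of $D$ and $\re\epsilon$ happen to coincide.

All of this concerns broadening within a macroscopically uniform well. If $E_{21}$ varies between wells or between macroscopic regions, each is screened separately. The current~(\ref{C2v}) must then be convolved with the distribution $\Phi$ of $E_{21}$. For a broad $\Phi$ the result is $I_0\Phi-I_1\Phi'$, where $I_k=\int\delta^kj_x\,d\delta$.

For the spectrum~(\ref{shape}) we have $j_x\propto F'\re(1/\epsilon)$. We integrate by parts and use $\int Ff\,d\delta=f(i\gamma)$, valid for $f$ bounded and analytic in the upper half-plane. This gives
\begin{equation}
\bar j_x\propto\frac{\Delta(\Delta^2-4\gamma^2)\,\Phi(\hbar\omega)+8\gamma^2(\Delta^2+2\gamma^2)\,\Phi'(\hbar\omega)}{(\Delta^2+4\gamma^2)^2}.
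\end{equation}
The derivative law~(\ref{old}) is recovered at $\Delta=0$. If instead $\gamma\to0$ at fixed $\Delta$, the current follows $\Phi$ and the inversion disappears from the line.

\subsection{Spin splitting from the drag current}

For a macroscopically uniform well, $D$ cancels between Eqs.~(\ref{drag}) and (\ref{C2v}). The helicity dependent current $j_x^{circ}$ and the drag current obey
\begin{equation}\label{ratio}
\frac{j_x^{circ}}{j_y^{drag}}=-\frac{\Lambda\left(m_2\beta^{(2)}_{yx}-m_1\beta^{(1)}_{yx}\right)}{\hbar^2q_y}\,
\frac{P_{circ}\,\hat e_y}{|e_z|^2}\,\re\epsilon(\omega).
\end{equation}
Linear photogalvanic currents along $y$ are odd in $e_ye_z$. They can be separated from the drag by reversing $q_z$ at fixed $q_y$. In the same way, Eqs.~(\ref{drag}) and (\ref{Cs}) give $m_2\beta^{(2)}_{zx}+m_1\beta^{(1)}_{zx}$.

The function $\epsilon$ follows from the absorption spectrum. Indeed, $1/\epsilon$ is analytic in the upper half-plane, tends to 1, and has the imaginary part $-\pi\Delta F/|\epsilon|^2$. Therefore
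\begin{equation}
\frac1{\epsilon(\omega)}=1-\Delta\int\frac{\hat\eta(E)\,dE}{E-\hbar\omega-i0},
\end{equation}
where $\hat\eta=F/|\epsilon|^2$ is the absorption line normalized to unit area. Given $\Lambda$ and $\Delta$, the spin splitting is thus fixed by measured spectra. No model of the scattering or the line shape is needed.

\section{Conclusions}

The inter-subband CPGE of an interacting electron gas has two kinds of inversion. The kinematic one is shared with the photon drag and occurs at both normal and oblique incidence. The collective ones occur only at oblique incidence, at the zeros of $\re\epsilon$, and Eq.~(\ref{thr}) is the sharp condition that guarantees them. For a GaAs well with $E_{21}\approx120$~meV and $n_e=10^{12}$~cm$^{-2}$, they should appear when a Lorentzian line is narrower than about 11~meV in full width.

Below threshold the theory gives a single inversion within the line, as observed~\cite{G03,Shalygin}. We have not fitted these data. In particular, $\Delta\approx8$~meV for the wells of Ref.~\cite{Shalygin}, and we have not established whether exchange and a finite $\tau_2$ explain the reported coincidence of inversion and absorption peak. Measuring the CPGE and the drag on one sample would test Eqs.~(\ref{Cs}) and (\ref{ratio}) independently of these shifts.

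Our results concern the spin-splitting mechanism within the model of Sec.~III. They omit $\bm k$-dependent corrections to the optical matrix elements, spin-dependent scattering and orbital photogalvanic mechanisms. Such contributions, and any current generated as electrons return to $e1$ or lose their spin, must be small or be separated before Eq.~(\ref{ratio}) is applied.

\end{document}
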